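\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Id}{\operatorname{Id}}

\title{\textbf{Sharp stability of Wasserstein barycenters and multi-marginal transport under a lower Ricci bound}}
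\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Wasserstein barycenters on a compact $\RCD(K,n)$ space have the same stability exponents as in Euclidean space. If one marginal has bounded density, the barycenter functional grows quadratically in $W_1$, and the barycenter depends on the marginals with the optimal H\"older exponent $\frac1{2p}$ in $W_p$, in every dimension. The multi-marginal optimal maps are stable in $L^p$ with the optimal exponent $\frac1{2p}$ when $2p>n+1$, and with exponent $\frac1{n+1}$ when $2p<n+1$. On compact Alexandrov spaces, hence on all closed Riemannian manifolds, we obtain the optimal exponent $\frac14$ in $L^2$. Under a Ricci bound alone, this exponent holds for the barycenter map but fails for the individual maps when $n>10$. The proofs replace convex analysis by two monotonicity properties of the Hopf--Lax semigroup.
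\end{abstract}

\tableofcontents

\section{Introduction}

How far can a Wasserstein barycenter, or a multi-marginal optimal map, move when the marginals are perturbed? In $\R^n$, Han and Zhu \cite{HZ} obtained the optimal H\"older exponent $\frac14$ from an algebraic identity for the quadratic cost and M\'erigot's theorem on convex potentials \cite{Mer}. Both ingredients use the linear structure. We show that a lower Ricci bound suffices for H\"older stability of all the maps, and that for the barycenter nothing is lost in the exponent.

\paragraph{Multi-marginal transport on $\RCD$ spaces.}
Throughout, $(X,d,\mm)$ is a compact $\RCD(K,n)$ space with $1<n<\infty$ and $\diam X\le D$, and $\mm$ is a probability measure of full support. Examples are convex bodies, closed Riemannian manifolds, compact Alexandrov spaces and compact Ricci limit spaces, collapsed or not.

Let $N\ge2$, let $\lambda_1,\dots,\lambda_N$ be positive weights with sum one, and let $\mu_1,\dots,\mu_N\in\cP(X)$. We call $\rho:=\mu_1$ the source. A \emph{plan} is a probability measure $\Gamma$ on $X^N\times X$, with coordinates $(x_1,\dots,x_N,y)$. Consider the problem
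\begin{equation}\label{eq:problem}
 \min\Big\{\int\sum_{i=1}^N\frac{\lambda_i}2d^2(x_i,y)\dd\Gamma\ :\ (x_i)_\#\Gamma=\mu_i\text{ for all }i\Big\}.
\end{equation}
Minimizing first in $y$ gives the multi-marginal problem with barycentric cost. Fixing first the law $\nu$ of $y$ gives, by gluing, the minimization of
\[
 \cF(\nu):=\sum_{i=1}^N\frac{\lambda_i}2W_2^2(\nu,\mu_i).
\]
The minimizers of $\cF$, called Wasserstein barycenters, are thus the $y$-marginals of optimal plans. When $\rho\ll\mm$, the optimal plan is unique and equals $(\Id,T_2,\dots,T_N,B)_\#\rho$. Results of this kind are due to Gangbo and \'Swi\c{e}ch \cite{GS} and Agueh and Carlier \cite{AC} in $\R^n$, to Kim and Pass \cite{KP} on manifolds, and to Han, Liu and Zhu \cite{HLZ} on $\RCD$ spaces. The statement will also follow from our estimates. The $T_i$ are the multi-marginal optimal maps and $B$ is the barycenter map.

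\paragraph{The two modes of the Kantorovich defect.}
By Kantorovich duality \cite{Kel}, there are continuous functions $\varphi_i$ with $\sum_i\lambda_i\int\varphi_i\dd\mu_i=\min\cF$ and
\[
 R(x_1,\dots,x_N,y):=\sum_{i=1}^N\lambda_i\Big(\frac12d^2(x_i,y)-\varphi_i(x_i)\Big)\ge0 .
\]
We take them conjugate: when any one $x_i$ is fixed, the minimum of $R$ in the other variables is zero. In particular they are $D$-Lipschitz. Let
\[
 Q_tg(x):=\min_{y\in X}\Big\{g(y)+\frac{d^2(x,y)}{2t}\Big\},\qquad
 \psi_i:=Q_1(-\varphi_i),\qquad f:=\sum_{i=2}^N\frac{\lambda_i}{\lambda_1}\psi_i .
\]
Conjugacy gives $\varphi_1=Q_1f$. Hence $R=\sum_i\lambda_iR_i$, with nonnegative terms
\begin{equation}\label{eq:split}
\begin{aligned}
 R_1&:=\tfrac12d^2(x_1,y)+f(y)-Q_1f(x_1),\\
 R_i&:=\tfrac12d^2(x_i,y)-\varphi_i(x_i)-\psi_i(y),\qquad i\ge2.
\end{aligned}
\end{equation}
This is a metric form of the separation in \cite{HZ} between an external mode, which moves $x_1$ to $y$, and internal modes, which place the other points around $y$. Its useful feature is that $f$ has Laplacian bounded above, however singular the targets are.

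\paragraph{Main results.}
For a second tuple $\tilde\mu_1,\dots,\tilde\mu_N\in\cP(X)$, put
\[
 \delta:=\sum_{i=1}^N\lambda_iW_1(\mu_i,\tilde\mu_i).
\]
The first theorem is a variance inequality for the barycenter.

\begin{theorem}\label{thm:bar}
Assume $\rho\le M\mm$. Then the barycenter $\bar\nu$ is unique, and
\begin{equation}\label{eq:variance}
 W_1^2(\nu,\bar\nu)\le CM\big(\cF(\nu)-\cF(\bar\nu)\big)\qquad\text{for all }\nu\in\cP(X),
\end{equation}
where $C$ depends only on $K,n,D$ and $\lambda_1$. Consequently every barycenter $\tilde\nu$ of $\tilde\mu_1,\dots,\tilde\mu_N$ satisfies
\[
 W_p(\bar\nu,\tilde\nu)\le C(M\delta)^{\frac1{2p}},\qquad 1\le p<\infty .
\]
\end{theorem}

The source may have disconnected support and its density may vanish. All the other measures, including $\tilde\mu_1$, are arbitrary.

The second theorem concerns the maps. Set $\gamma:=n+1$. If $X$ is an $n$-dimensional Alexandrov space with curvature at least $K/(n-1)$ and $\mm$ is its normalized Hausdorff measure, set instead $\gamma:=2$.

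\begin{theorem}\label{thm:maps}
Assume $\tilde\mu_1=\rho\le M\mm$, and let $\tilde T_i,\tilde B$ be the maps of the second tuple.
\begin{itemize}
\item[\textup{(a)}] For $1<p<\infty$,
\[
 \|d(B,\tilde B)\|_{L^p(\rho)}\le C(M\delta)^{\frac1{2p}} .
\]
\item[\textup{(b)}] For $2\le i\le N$ and $1\le p<\infty$ with $2p\ne\gamma$,
\[
 \|d(T_i,\tilde T_i)\|_{L^p(\rho)}\le C\Big(\frac{M\delta}{\lambda_i}\Big)^{1/\max\{2p,\gamma\}} .
\]
\end{itemize}
The constants depend only on $K,n,D,\lambda_1$ and $p$.
\end{theorem}

Thus the $\frac14$ estimate of \cite{HZ} holds on every compact Alexandrov space, and on every compact $\RCD(K,n)$ space with $n<3$. The proof covers approximately optimal plans as well; see \eqref{eq:coercive}.

\begin{remark}
For $N=2$ and weights $(1-t,t)$, $T_2$ is the usual optimal map and $\bar\nu$ is the point at time $t$ of the Wasserstein geodesic. So the interior points of geodesics issuing from a bounded density are $\frac12$-H\"older in $W_1$ as functions of the endpoints.
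\end{remark}

The exponent $\frac1{2p}$ cannot be improved, and some dependence on $n$ in part (b) is unavoidable.

\begin{proposition}\label{prop:sharp}
Fix $N\ge2$, the weights, and $p\ge1$.
\begin{itemize}
\item[\textup{(a)}] On a Euclidean square there are pairs of tuples with a common source, $M$ fixed and $\delta\to0$, for which $W_p(\bar\nu,\tilde\nu)$, $\|d(B,\tilde B)\|_{L^p(\rho)}$ and $\|d(T_i,\tilde T_i)\|_{L^p(\rho)}$ are all at least $c\,\delta^{1/(2p)}$, with $c>0$ fixed.
\item[\textup{(b)}] For $n\ge5$ there are $\RCD(K,n)$ spaces and pairs of tuples on them with a common source, $K,D,M$ fixed and $\delta\to0$, for which
\[
 \|d(T_i,\tilde T_i)\|_{L^1(\rho)}\ge c\,\delta^{1/(1+\sqrt{n-1})} .
\]
\end{itemize}
\end{proposition}

In \cite{HZ} the external mode is the less stable of the two. Under a Ricci bound with $n>10$ the order is reversed: $B$ satisfies a uniform $\frac14$ estimate and the $T_i$ do not. We do not determine the best exponent for $T_i$ when $2p<n+1$. For $n\ge5$ it lies between $\frac1{n+1}$ and $\frac1{1+\sqrt{n-1}}$.

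\paragraph{Relation to earlier stability results.}
In $\R^n$, Carlier, Delalande and M\'erigot \cite{CDM} proved stability of barycenters in $W_2$ with exponent $\frac16$, assuming two-sided density bounds and a condition on the support. For two marginals and a bounded source density, M\'erigot \cite{Mer} proved the exponent $\frac14$, which is optimal by an example of Letrouit \cite{Let}. Ford \cite{Ford} extended this to all $L^p$ norms and to singular sources. For log-concave sources and perturbations measured in $W_2$, the optimal exponent is $\frac13$ \cite{OAI,WW}.

On smooth manifolds, Kitagawa, Letrouit and M\'erigot \cite{KLM} proved stability of two-marginal maps, and conjectured that such results extend to spaces with synthetic curvature bounds. Han and Zhu \cite{HZmms} proved this for Kantorovich potentials on $\RCD(K,n)$ spaces. For maps they treated Alexandrov spaces, with exponent $\frac1{12}$ in $L^2$ and a source comparable to $\mm$ on a John domain of finite perimeter. Their argument passes from gradients of potentials to maps by a sectional curvature bound. Under a Ricci bound this passage is the main obstacle: even the absence of branching geodesics is a deep theorem of Deng \cite{Deng}.

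We avoid it by estimating the measure of \emph{ties}, the points that have two distant, almost optimal destinations. The difference of two Hopf--Lax solutions satisfies a transport equation, so its law under $\mm$ can grow only by a bounded factor. We perturb $f$ in two ways, each favoring one group of destinations, and randomize the perturbation so that this law starts with a bounded density. The same transport equation carries the resulting estimate from the internal modes back to the source. Ties alone would lose a logarithm in \eqref{eq:variance}. It is removed by a second monotonicity property, for the second variation of $\int Q_tf\dd\mm$.

Several ideas here are borrowed. The transport equation underlies the uniqueness theory of Douglis and Kruzhkov for Hamilton--Jacobi equations and the $L^1$ estimates of Lin and Tadmor \cite{LT}. The preservation of Laplacian bounds by $Q_t$, proved by coupling heat kernels, is due to Mondino and Semola \cite{MS}; see also Gigli \cite{Gig}. The second variation estimate is modeled on convexity along geodesics in Donaldson's space of volume forms \cite{Don}.

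\paragraph{Organization of the paper.}
Section~\ref{sec:main} contains the Hopf--Lax estimates, the proofs of both theorems and the discussion of sharpness. Section~\ref{sec:ext} treats infinitely many marginals, empirical barycenters and singular sources. Appendix~\ref{app} constructs the spaces in Proposition~\ref{prop:sharp}(b).

\section{Hopf--Lax Estimates and Stability}\label{sec:main}

After rescaling and decreasing $K$, we assume $D=1$ and $K=-\kappa<0$. Put $\Lambda_0:=n+\kappa$. The function $\frac12d^2$ is now $1$-Lipschitz in each variable. By gluing, $\frac12W_2^2$ is $1$-Lipschitz in each variable with respect to $W_1$.

\subsection{Heat flow and Laplacian bounds}

We use the following known facts.
\begin{itemize}
\item[(F1)] $X$ is geodesic and $\mm$ is doubling, with a constant depending on $\kappa,n$. The space $W^{1,2}(X)$ is a separable Hilbert space, and $\langle\nabla g,\nabla\zeta\rangle$ is bilinear and obeys the chain rule. For Lipschitz $g$, $|\nabla g|$ equals the local slope $\lip g$ a.e.\ \cite{EKS,Che,Raj}.
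\item[(F2)] The heat semigroup $H_sg(x)=\int g\dd H_s\delta_x$ is Markov and symmetric in $L^2(\mm)$. For $g,\zeta\in W^{1,2}$ we have $\frac1s\int(H_sg-g)\zeta\dd\mm\to-\int\langle\nabla g,\nabla\zeta\rangle\dd\mm$ as $s\downarrow0$. The Gaussian upper bound \cite{JLZ} and doubling give $\int d^3(x,\cdot)\dd H_s\delta_x\le Cs^{3/2}$ for $s\le1$.
\item[(F3)] With $\tau=\frac23(s+\sqrt{ss'}+s')$, one has \cite[Theorem 3]{EKS}
\[
 W_2^2(H_s\delta_x,H_{s'}\delta_y)\le e^{\kappa\tau}d^2(x,y)+2n\frac{e^{\kappa\tau}-1}{\kappa\tau}\big(\sqrt s-\sqrt{s'}\big)^2 .
\]
Hence, uniformly in $x,y\in X$ and $\theta,s\in[0,1]$,
\begin{equation}\label{eq:contraction}
 \tfrac12W_2^2(H_s\delta_x,H_{\theta^2s}\delta_y)\le\tfrac12e^{2\kappa s}d^2(x,y)+n(1-\theta)^2\big(s+O(s^2)\big).
\end{equation}
\item[(F4)] Let $g$ be $L$-Lipschitz and $Q_0g:=g$. The minimizers in $Q_tg(x)$ lie within $2Lt$ of $x$, $Q_tg$ is $2L$-Lipschitz, and $t\mapsto Q_tg(x)$ is $2L^2$-Lipschitz. The right derivative satisfies $\partial_t^+Q_tg=-\frac12(\lip Q_tg)^2$ everywhere for $t>0$ \cite[Section 3]{AGS}.
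\end{itemize}

For $\Lambda\ge0$, let $\cS(\Lambda)$ be the class of Lipschitz functions $g$ with $H_sg\le g+\Lambda s$ for all $s>0$. By the semigroup property, it suffices to verify this up to a uniform error $O(s^2)$ as $s\downarrow0$. Nonnegative linear combinations act linearly on the bound $\Lambda$, and a Lipschitz infimum of members of $\cS(\Lambda)$ belongs to $\cS(\Lambda)$. By (F2),
\begin{equation}\label{eq:weak}
 -\int\langle\nabla g,\nabla\zeta\rangle\dd\mm\le\Lambda\int\zeta\dd\mm
 \qquad\text{for }g\in\cS(\Lambda)\text{ and Lipschitz }\zeta\ge0 .
\end{equation}

\begin{lemma}\label{lem:lap}
\textup{(a)} For $z\in X$, $\frac12d^2(\cdot,z)\in\cS(\Lambda_0)$. Hence $Q_tg\in\cS(\Lambda_0/t)$ for all continuous $g$.

\textup{(b)} If $g\in\cS(\Lambda)$ is $L$-Lipschitz, then $Q_tg\in\cS(\Lambda(t))$ with
$\Lambda(t):=\frac{n\Lambda}{n+\Lambda t}+4\kappa L^2t$.
\end{lemma}

\begin{proof}
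Part (a) is \eqref{eq:contraction} with $\theta=0$. For (b), let $y$ be a minimizer in $Q_tg(x)$. Integrate $Q_tg(x')\le g(y')+d^2(x',y')/(2t)$ against an optimal coupling of $H_s\delta_x$ and $H_{\theta^2s}\delta_y$. This gives
\[
 H_sQ_tg(x)\le Q_tg(x)+s\Big(\theta^2\Lambda+\frac{n(1-\theta)^2}t+\frac{\kappa d^2(x,y)}t\Big)+O(s^2).
\]
Choose $\theta=n/(n+\Lambda t)$ and use $d(x,y)\le2Lt$.
\end{proof}

In particular, the function $f$ in \eqref{eq:split} is $\lambda_1^{-1}$-Lipschitz and belongs to $\cS(\Lambda_0/\lambda_1)$.

\subsection{The measure of ties}

Write $J(\Lambda,L):=(1+\Lambda/n)^ne^{2\kappa L^2}$, so that $\int_0^1\Lambda(t)\dd t=\log J(\Lambda,L)$.

\begin{lemma}\label{lem:law}
If $a,b\in\cS(\Lambda)$ are $L$-Lipschitz and $0<t\le1$, then
\[
 (Q_ta-Q_tb)_\#\mm\le J(\Lambda,L)\,(a-b)_\#\mm
\]
as measures on $\R$.
\end{lemma}

\begin{proof}
Put $w_t=Q_ta-Q_tb$ and $v_t=\frac12(Q_ta+Q_tb)\in\cS(\Lambda(t))$. By (F1) and (F4), for every $t>0$ we have $\partial_t^+w_t=-\langle\nabla v_t,\nabla w_t\rangle$ a.e. Let $\beta\in C^1(\R)$ be nonnegative. The function $t\mapsto\int\beta(w_t)\dd\mm$ is Lipschitz, and \eqref{eq:weak} gives
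\[
 \partial_t^+\int\beta(w_t)\dd\mm=-\int\langle\nabla v_t,\nabla\beta(w_t)\rangle\dd\mm\le\Lambda(t)\int\beta(w_t)\dd\mm .
\]
Gronwall's lemma concludes the proof, since $\beta$ is arbitrary.
\end{proof}

From now on, $E,F\subset X$ denote nonempty compact sets at distance at least $r\in(0,1]$, and $\epsilon>0$. We call $y$ an \emph{$\epsilon$-minimizer} in $Q_tg(x)$ if $g(y)+d^2(x,y)/(2t)\le Q_tg(x)+\epsilon$. The next proposition drives the proof of Theorem~\ref{thm:maps}.

\begin{proposition}\label{prop:tie}
Let $g\in\cS(\Lambda)$ be $L$-Lipschitz and let $0<t\le1$. Let $\Sigma$ be the set of $x$ for which $Q_tg(x)$ has an $\epsilon$-minimizer in $E$ and one in $F$. Then for every $h>0$,
\[
 \mm(\Sigma)\le8J(\Lambda+h\Lambda_0,\,L+hr)\,\frac{\epsilon}{hr^2}.
\]
\end{proposition}

\begin{proof}
Let $e_E:=\frac12\min\{d(\cdot,E),r\}^2$, and define $e_F$ likewise. Both are $r$-Lipschitz and lie in $\cS(\Lambda_0)$, and $e_E+e_F\ge r^2/4$. For $\alpha\in[0,1]$ set
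\[
 a_\alpha:=g+h\alpha\,e_E,\qquad b_\alpha:=g+h(1-\alpha)\,e_F .
\]
These functions dominate $g$ and agree with it on $E$ and on $F$, respectively. On $\Sigma$, both $Q_ta_\alpha$ and $Q_tb_\alpha$ therefore lie between $Q_tg$ and $Q_tg+\epsilon$. By Lemma~\ref{lem:law},
\[
 \mm(\Sigma)\le J(\Lambda+h\Lambda_0,L+hr)\;\mm\{|a_\alpha-b_\alpha|\le\epsilon\}\qquad\text{for every }\alpha .
\]
At each point of $X$, the function $\alpha\mapsto a_\alpha-b_\alpha$ is affine with slope $h(e_E+e_F)\ge hr^2/4$. It thus lies in $[-\epsilon,\epsilon]$ on an interval of length at most $8\epsilon/(hr^2)$. Integrate in $\alpha$ and apply Fubini's theorem.
\end{proof}

For the internal modes we need data without a Laplacian bound. Given a continuous $g$, write
\[
 g^E(x):=\min_{z\in E}\{g(z)+\tfrac12d^2(x,z)\}.
\]
This function is $1$-Lipschitz and belongs to $\cS(\Lambda_0)$.

\begin{proposition}\label{prop:end}
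For every continuous $g$,
\[
 \mm\{|g^E-g^F|\le\epsilon\}\le C(\kappa,n)\,\epsilon\,r^{-\gamma}.
\]
\end{proposition}

\begin{proof}
\textbf{The general case.} We stop the geodesics shortly before they reach $E$ and $F$. The function $\bar g:=\min_{z\in E\cup F}\{g(z)+d(z,\cdot)\}$ is $1$-Lipschitz, and $Q_1\bar g=\min\{g^E,g^F\}$ because $\frac12d^2(x,\cdot)$ is $1$-Lipschitz. Let $\tau=r/4$ and $\hat g:=Q_\tau\bar g$. Then $\hat g\in\cS(4\Lambda_0/r)$ is $2$-Lipschitz, and $Q_{1-\tau}\hat g=Q_1\bar g$.

Suppose that $|g^E(x)-g^F(x)|\le\epsilon$. Let $z\in E$ attain $g^E(x)$, and take $y$ on a geodesic from $z$ to $x$ with $d(z,y)=\tau d(z,x)\le r/4$. Then
\[
 \hat g(y)+\frac{d^2(x,y)}{2(1-\tau)}\le\bar g(z)+\frac12d^2(x,z)\le g^E(x)\le Q_{1-\tau}\hat g(x)+\epsilon .
\]
So $Q_{1-\tau}\hat g(x)$ has an $\epsilon$-minimizer in the closed $r/4$-neighborhood of $E$, and likewise in that of $F$. These neighborhoods are at least $r/2$ apart. Proposition~\ref{prop:tie} with $h=1/r$ bounds the measure of such $x$ by
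\[
 32\,J(5\Lambda_0/r,\,5/2)\,\frac\epsilon r\le C\epsilon\,r^{-n-1}.
\]

\textbf{The Alexandrov case.} Put $w=g^E-g^F$. At a.e.\ $x$ the tangent cone is $\R^n$ and the Lipschitz functions $g^E,g^F$ are differentiable \cite{OS,Ber}. Let $z\in E$ and $z'\in F$ attain $g^E(x)$ and $g^F(x)$, and let $v,v'$ be the initial velocities of geodesics on $[0,1]$ from $x$ to $z,z'$. The first variation inequality gives $\langle\nabla g^E(x),e\rangle\le-\langle v,e\rangle$ for the dense set of geodesic directions $e$. Hence $\nabla g^E(x)=-v$, and similarly $\nabla g^F(x)=-v'$. By hinge comparison,
\[
 r\le d(z,z')\le C|v-v'|\le C\lip w(x).
\]
Let $w_\epsilon$ be the truncation of $w$ at $\pm\epsilon$. Apply \eqref{eq:weak} to $g^E$ with $\zeta=\epsilon-w_\epsilon$ and to $g^F$ with $\zeta=\epsilon+w_\epsilon$, and add. We obtain
\[
 \frac{r^2}{C^2}\,\mm\{|w|\le\epsilon\}\le\int_{\{|w|\le\epsilon\}}|\nabla w|^2\dd\mm=\int\langle\nabla w,\nabla w_\epsilon\rangle\dd\mm\le2\Lambda_0\epsilon .\qedhere
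\]
\end{proof}

Bounds on ties turn into coercivity of a defect as follows.

\begin{lemma}\label{lem:coercive}
Let $Z$ be a compact metric space. Let $\pi:Z\to X$ and $S:X\times Z\to[0,\infty)$ be continuous, with $\min_zS(x,z)=0$ for all $x$. Put $\cN_\epsilon(x):=\{\pi(z):S(x,z)\le\epsilon\}$. Suppose that, for some $A>0$ and $q\ge2$,
\begin{equation}\label{eq:tiehyp}
 \mm\{x:\cN_\epsilon(x)\text{ meets both }E\text{ and }F\}\le A\epsilon r^{-q}
\end{equation}
for all $E,F,r,\epsilon$ as above. Then
\begin{equation}\label{eq:diam}
 \mm\{\diam\cN_\epsilon\ge r\}\le CA\epsilon r^{-q},
\end{equation}
and $\cN_0(x)=\{T(x)\}$ for a.e.\ $x$, with $T$ Borel. Moreover, if $\Gamma\in\cP(X\times Z)$ has first marginal at most $M\mm$, then for $p\ge1$ with $2p\neq q$,
\[
 \|d(\pi(z),T(x))\|_{L^p(\Gamma)}\le C\Big(AM\int S\dd\Gamma\Big)^{1/\max\{2p,q\}} .
\]
Here $C$ depends only on $\kappa,n,p,q$.
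\end{lemma}

\begin{proof}
Take a maximal $r/8$-separated subset of $X$. By doubling, it can be colored with $C(\kappa,n)$ colors so that distinct points of one color are more than $3r$ apart. Let $E_k$ be the union of the closed $r/8$-balls around the points of color $k$, and let $F_k:=\{d(\cdot,E_k)\ge r/2\}$. The $E_k$ cover $X$. If $y\in E_k$ and $r\le d(y,y')\le2r$, then $y'$ is at least $7r/8$ from every point of color $k$, so $y'\in F_k$. By \eqref{eq:tiehyp}, the set where $\cN_\epsilon(x)$ contains such a pair has measure at most $CA\epsilon r^{-q}$. Summing over the scales $2^jr$, $j\ge0$, proves \eqref{eq:diam}.

Letting $\epsilon\downarrow0$ shows that $\cN_0$ is a singleton on a $G_\delta$ set of full measure. By compactness, $T$ is continuous on that set. With $\cD=\int S\dd\Gamma$, Markov's inequality and \eqref{eq:diam} give
\begin{equation}\label{eq:tail}
 \Gamma\{d(\pi(z),T(x))\ge r\}\le\inf_{\epsilon>0}\Big(CAM\epsilon r^{-q}+\frac{\cD}\epsilon\Big)\le C(AM\cD)^{1/2}r^{-q/2}.
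\end{equation}
Integrate against $pr^{p-1}\dd r$ on $(0,1]$. If $2p>q$, the result is at most $C(AM\cD)^{1/2}$. If $2p<q$, use the trivial bound $1$ for $r\le(AM\cD)^{1/q}$ to get $C(AM\cD)^{p/q}$.
\end{proof}

\subsection{Second variation along the Hopf--Lax semigroup}

Theorem~\ref{thm:bar} corresponds to the excluded case $2p=q=2$ of Lemma~\ref{lem:coercive}. It needs a separate estimate.

\begin{proposition}\label{prop:second}
Let $g\in\cS(\Lambda)$ be $L$-Lipschitz, let $\phi$ be $1$-Lipschitz, and let $0<\sigma\le1$. Then
\[
 0\le 2Q_1g-Q_1(g+\sigma\phi)-Q_1(g-\sigma\phi),
\]
and the integral of the right side against $\mm$ is at most $C(\kappa,n,\Lambda,L)\,\sigma^2$.
\end{proposition}

\begin{proof}
Nonnegativity follows from the concavity of $Q_1$. Below, $C$ and $C_1$ depend only on $\kappa,n,\Lambda,L$.

\textbf{Step 1: smoothing $\phi$.} Let $\phi_\sigma:=\sigma^{-2}\int_0^{\sigma^2}H_s\phi\dd s$. Lemma~\ref{lem:lap}(a) gives
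\begin{equation}\label{eq:moment}
 \int d^2(x,\cdot)\dd H_s\delta_x\le2\Lambda_0s,
\end{equation}
so $\|H_s\phi-\phi\|_\infty\le\sqrt{2\Lambda_0s}$ and $\|\phi_\sigma-\phi\|_\infty\le C\sigma$. By \eqref{eq:contraction} with $\theta=1$, $\phi_\sigma$ is $e^\kappa$-Lipschitz. The identity
\[
 H_s\phi_\sigma-\phi_\sigma=\sigma^{-2}\int_0^sH_{s'}(H_{\sigma^2}\phi-\phi)\dd s'
\]
shows that $\pm\phi_\sigma\in\cS(C/\sigma)$. Replacing $\phi$ by $\phi_\sigma$ changes the integral by at most $C\sigma^2$. We may therefore assume that $\phi$ is $C$-Lipschitz and that $g+\xi\phi\in\cS(C)$ for $|\xi|\le2\sigma$.

\textbf{Step 2: a coupling inequality.} Fix $t\in(0,1]$ and put $u(\xi,x):=Q_t(g+\xi\phi)(x)$ for $\xi\in\R$. Fix $x\in X$, $|\xi|\le2\sigma$ and $s\le1$. Let $x'$ be a random point with law $H_s\delta_x$, and let $\Xi$ be any bounded Borel function of $x'$ with $\E\,\Xi=0$. We claim that
\begin{equation}\label{eq:cone}
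 \E\big[u(\xi+\Xi,x')-\tfrac12\Xi^2\big]\le u(\xi,x)+C_1s .
\end{equation}
Let $y$ be a minimizer in $u(\xi,x)$, and couple $x'$ optimally with a point $y'$ of law $H_s\delta_y$. Then
\[
 u(\xi+\Xi,x')\le(g+\xi\phi)(y')+\Xi\,\phi(y')+\frac{d^2(x',y')}{2t}.
\]
The first term has mean at most $(g+\xi\phi)(y)+Cs$. By \eqref{eq:moment}, the second has mean $\E[\Xi(\phi(y')-\phi(y))]\le\frac12\E\,\Xi^2+Cs$. By \eqref{eq:contraction} and $d(x,y)\le Ct$, the third has mean at most $d^2(x,y)/(2t)+Cs$. This proves \eqref{eq:cone}.

\textbf{Step 3: an inequality for the energy.} Let $U$ be the convolution of $u$ in $\xi$ with a smooth probability density supported in $[-\sigma,\sigma]$. Averaging \eqref{eq:cone} shows that it holds for $U$ when $|\xi|\le\sigma$. The function $u$ is concave and Lipschitz in $\xi$, and $t^{-1}$-Lipschitz in $x$. Hence the derivatives $\partial_\xi^kU$, $k\ge1$, are bounded and Lipschitz in $x$, uniformly in $\xi$. At a fixed $|\xi|\le\sigma$, put
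\[
 P:=\partial_\xi U,\qquad V:=1-\partial_\xi^2U\ge1,\qquad \Xi:=\frac{P(x')-H_sP(x)}{V(x)} .
\]
Then $\E\,\Xi=0$ and $\Xi=O(d(x,x')+\sqrt s)$. The $O$-terms in this step may depend on $U$, but not on $x$, $x'$ or $s$. By Taylor's formula and the Lipschitz continuity of $V$,
\[
 U(\xi+\Xi,x')-\tfrac12\Xi^2=U(\xi,x')+\Xi P(x')-\tfrac12V(x)\,\Xi^2+O\big(d^3(x,x')+s^{3/2}\big).
\]
Take expectations, use \eqref{eq:cone} and (F2), and multiply by $V(x)$:
\[
 V(H_sU-U)+\tfrac12\big(H_s(P^2)-(H_sP)^2\big)\le C_1sV+O(s^{3/2}).
\]
The second term integrates to $\frac12\int P(P-H_{2s}P)\dd\mm$. Integrating, dividing by $s$ and letting $s\downarrow0$, we find
\[
 -\int\langle\nabla U,\nabla V\rangle\dd\mm+\int|\nabla P|^2\dd\mm\le C_1\int V\dd\mm .
\]
The curve $\xi\mapsto u(\xi,\cdot)$ is locally bounded and weakly continuous in $W^{1,2}$. So $U$ is a smooth $W^{1,2}$-valued curve, and the left side equals $\partial_\xi^2\,\frac12\int|\nabla U|^2\dd\mm$. As the mollifier concentrates, $U\to u$ in $L^2_{\rm loc}(\R;W^{1,2})$. Therefore the functions
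\[
 \mathcal E(t,\xi):=\frac12\int|\nabla Q_t(g+\xi\phi)|^2\dd\mm,\qquad
 \mathcal G(t,\xi):=\frac{\xi^2}2-\int Q_t(g+\xi\phi)\dd\mm
\]
satisfy $\partial_\xi^2\mathcal E\le C_1\partial_\xi^2\mathcal G$ as distributions on $(-\sigma,\sigma)$, for each $t\in(0,1]$.

\textbf{Step 4: integration in time.} By (F4), $\mathcal G(t,\xi)=\mathcal G(0,\xi)+\int_0^t\mathcal E(t',\xi)\dd t'$. For nonnegative $\zeta\in C_c^\infty(-\sigma,\sigma)$, the function $I(t):=\int\mathcal G(t,\xi)\zeta''(\xi)\dd\xi$ thus satisfies
\[
 I(t)\le I(0)+C_1\int_0^tI(t')\dd t',\qquad I(0)=\int\zeta\dd\xi .
\]
Gronwall's lemma gives $\partial_\xi^2\mathcal G(1,\cdot)\le e^{C_1}$ on $(-\sigma,\sigma)$. Hence $\mathcal G(1,\sigma)+\mathcal G(1,-\sigma)-2\mathcal G(1,0)\le e^{C_1}\sigma^2$, which is the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bar}}

\begin{proof}
Let $\bar\nu$ be any barycenter, let $\nu\in\cP(X)$, and set $\cD:=\cF(\nu)-\cF(\bar\nu)\le\frac12$. Gluing optimal couplings of $\nu$ with the $\mu_i$ gives a plan $\Gamma$ with $y$-marginal $\nu$ and $\int R\dd\Gamma=\cD$. In the same way $\bar\nu$ gives a plan $\bar\Gamma$ with $\int R\dd\bar\Gamma=0$.

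Let $\phi$ be $1$-Lipschitz and $0<\sigma\le1$. By \eqref{eq:split},
\[
 Q_1(f\pm\sigma\phi)(x_1)\le Q_1f(x_1)+R_1(x_1,y)\pm\sigma\phi(y).
\]
Integrate the inequality with the lower sign against $\Gamma$ and the other against $\bar\Gamma$, and add. Proposition~\ref{prop:second} and $\rho\le M\mm$ give
\begin{align*}
 \sigma\int\phi\dd(\nu-\bar\nu)
 &\le\frac{\cD}{\lambda_1}+\int\big(2Q_1f-Q_1(f+\sigma\phi)-Q_1(f-\sigma\phi)\big)\dd\rho\\
 &\le\frac{\cD}{\lambda_1}+CM\sigma^2 .
\end{align*}
Since $M\ge1$, we may take $\sigma=(\cD/M)^{1/2}$, or let $\sigma\downarrow0$ if $\cD=0$. Kantorovich--Rubinstein duality yields \eqref{eq:variance}, and with it uniqueness.

The functional $\tilde\cF$ of the second tuple satisfies $|\tilde\cF-\cF|\le\delta$, so $\cF(\tilde\nu)-\cF(\bar\nu)\le2\delta$. The last assertion follows from $W_p^p\le W_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:maps}}

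\begin{proof}
We apply Lemma~\ref{lem:coercive} with $S=R$, $x=x_1$ and $z=(x_2,\dots,x_N,y)$.

\textbf{The external mode.} Take $\pi(z)=y$. If $R\le\epsilon$, then $y$ is an $\epsilon/\lambda_1$-minimizer in $Q_1f(x_1)$. Proposition~\ref{prop:tie} with $h=1$ gives \eqref{eq:tiehyp} with $q=2$ and $A=C(\kappa,n,\lambda_1)$.

\textbf{The internal modes.} Take $\pi(z)=x_i$ with $i\ge2$. Put $g=-\varphi_i$ and
\[
 a:=f+\frac{\lambda_i}{\lambda_1}(g^E-\psi_i),\qquad b:=f+\frac{\lambda_i}{\lambda_1}(g^F-\psi_i).
\]
These are obtained by replacing $\psi_i$ with $g^E$ or $g^F$ in the sum defining $f$. So they are $\lambda_1^{-1}$-Lipschitz and lie in $\cS(\Lambda_0/\lambda_1)$. By \eqref{eq:split},
\[
 \lambda_1(Q_1a-Q_1f)(x_1)=\min\{R(x_1,z):x_i\in E\},
\]
and likewise for $b$ and $F$. If $\cN_\epsilon(x_1)$ meets both sets, it follows that $|Q_1a-Q_1b|(x_1)\le\epsilon/\lambda_1$. By Lemma~\ref{lem:law} and Proposition~\ref{prop:end},
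\[
 \mm\Big\{|Q_1a-Q_1b|\le\frac\epsilon{\lambda_1}\Big\}\le C\,\mm\Big\{|g^E-g^F|\le\frac\epsilon{\lambda_i}\Big\}\le\frac{C\epsilon}{\lambda_ir^\gamma}.
\]
This is \eqref{eq:tiehyp} with $q=\gamma$ and $A=C/\lambda_i$.

\textbf{Conclusion.} Lemma~\ref{lem:coercive} gives maps $T_i,B$ such that, for $\mm$-a.e.\ $x_1$, the only zero of $R(x_1,\cdot)$ is $(T_2,\dots,T_N,B)(x_1)$. Optimal plans are concentrated on $\{R=0\}$, so for $\rho\ll\mm$ the only one is $(\Id,T_2,\dots,T_N,B)_\#\rho$. Moreover, every plan $\Gamma$ with first marginal $\rho\le M\mm$ and defect $\cD=\int R\dd\Gamma$ satisfies
\begin{equation}\label{eq:coercive}
\begin{aligned}
 \|d(y,B(x_1))\|_{L^p(\Gamma)}&\le C(M\cD)^{1/(2p)}&&(p>1),\\
 \|d(x_i,T_i(x_1))\|_{L^p(\Gamma)}&\le C(M\cD/\lambda_i)^{1/\max\{2p,\gamma\}}&&(2p\ne\gamma).
\end{aligned}
\end{equation}
For the optimal plan of the second tuple,
\[
 \cD=\min\tilde\cF-\min\cF+\sum_{i=2}^N\lambda_i\int\varphi_i\dd(\mu_i-\tilde\mu_i)\le2\delta .\qedhere
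\]
\end{proof}

\subsection{Sharpness and dimension dependence}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We take all targets equal to one measure $\mu$. The triangle inequality gives
\[
 \sum_{i=1}^N\lambda_id^2(x_i,y)\ge\lambda_1\sum_{i=2}^N\lambda_id^2(x_1,x_i).
\]
Equality holds when $x_2=\dots=x_N$ and $y$ is the point at time $1-\lambda_1$ of a geodesic from $x_1$ to $x_2$. By uniqueness, every $T_i$ is then the optimal map from $\rho$ to $\mu$. Part (b) thus follows from Lemma~\ref{lem:grushin}.

For (a) we use a variant of Letrouit's example \cite{Let}. In $X=[-10,10]^2$ let
\[
 \Omega_\eta:=\{(s,v):1\le|s|\le2,\ |v|\le\eta\},
\]
and let $\Omega$ be the unit square centered at $z=(9,0)$. For small $\eta>0$ put $a_\pm=(\eta,\pm1)$ and
\[
 \rho:=\mathcal L^2|_{\Omega_\eta}+(1-4\eta)\mathcal L^2|_{\Omega},\qquad
 \mu_\pm:=2\eta(\delta_{a_\pm}+\delta_{-a_\pm})+(1-4\eta)\delta_z .
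\]
Then $\rho\le400\,\mm$, and matching $a_+$ with $-a_-$ and $-a_+$ with $a_-$ gives $\delta\le W_1(\mu_+,\mu_-)\le8\eta^2$. Let $T_\pm$ equal $\operatorname{sgn}(s)a_\pm$ on $\Omega_\eta$ and $z$ on $\Omega$. This map pushes $\rho$ to $\mu_\pm$ and sends each point to a nearest atom, so it is optimal. The barycenter maps are $B_\pm=\lambda_1\Id+(1-\lambda_1)T_\pm$.

On $\Omega_\eta$, which has mass $4\eta$, we have $|T_+-T_-|=2$. For small $\eta$, the set $B_+(\Omega_\eta)$ is at distance at least $\min\{\lambda_1,1-\lambda_1\}$ from $B_-(\Omega_\eta\cup\Omega)$. All three quantities are therefore at least $c\eta^{1/p}$.
\end{proof}

\section{Extensions of the Stability Estimates}\label{sec:ext}

We keep the normalization of Section~\ref{sec:main}.

\subsection{Infinitely many marginals and empirical barycenters}

For $\PP\in\cP(\cP(X))$, let $\cF_\PP(\nu):=\frac12\int W_2^2(\nu,\mu)\dd\PP(\mu)$, and let $\nu_\PP$ be a minimizer. Write $\cP_M:=\{\mu\in\cP(X):\mu\le M\mm\}$. Part (b) below requires no lower bound on any single weight.

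\begin{proposition}\label{prop:general}
Let $\nu\in\cP(X)$, $\cD:=\cF_\PP(\nu)-\min\cF_\PP$ and $0<\lambda<1$.
\begin{itemize}
\item[\textup{(a)}] If $\PP$ has an atom of mass at least $\lambda$ in $\cP_M$, then $W_1^2(\nu,\nu_\PP)\le C(\kappa,n,\lambda)M\cD$.
\item[\textup{(b)}] If $\PP(\cP_M)\ge\lambda$ and $2p\ne\gamma$, then
\[
 W_p(\nu,\nu_\PP)\le C(\kappa,n,p)\,(M\cD/\lambda)^{1/\max\{2p,\gamma\}} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $\PP=\sum_i\lambda_i\delta_{\mu_i}$ is finitely supported. Part (a) is Theorem~\ref{thm:bar}, after splitting the atom so that $\lambda_1=\lambda$. For (b), put $S_i(x,y):=\frac12d^2(x,y)-\varphi_i(x)-\psi_i(y)\ge0$ for $1\le i\le N$. Since $\sum_i\lambda_i\psi_i(y)$ is the minimum of $R$ over $x_1,\dots,x_N$, we have $R\ge\sum_i\lambda_iS_i(x_i,y)$. By conjugacy, $\min_yS_i(x,y)=0$ for all $x$.

Let $\Gamma,\bar\Gamma$ be the plans in the proof of Theorem~\ref{thm:bar}. Some $i$ with $\mu_i\in\cP_M$ has $\int S_i\dd\Gamma\le\cD/\lambda$. Proposition~\ref{prop:end} with $g=-\psi_i$ shows that $S_i$ satisfies \eqref{eq:tiehyp} with $\pi(y)=y$ and $q=\gamma$. The map given by Lemma~\ref{lem:coercive} pushes $\mu_i$ to $\nu_\PP$, because $\int S_i\dd\bar\Gamma=0$. The same lemma, applied to $(x_i,y)_\#\Gamma$, proves (b).

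In general, approximate $\PP$ weakly by finitely supported measures satisfying the same hypothesis. Their functionals converge uniformly to $\cF_\PP$, and a subsequence of their barycenters converges to a minimizer. The inequalities pass to the limit, and they show that this minimizer is unique.
\end{proof}

\begin{corollary}
Assume $\PP(\cP_M)>0$, and let $\PP_k$ be the empirical measure of $k$ independent samples from $\PP$. For any Borel choice of barycenters,
\[
 \E\,W_1^q(\nu_{\PP_k},\nu_\PP)\le Ck^{-1/(q-1)},
\]
with $C$ independent of $k$. One may take $q=n+1$ in general, any $q>2$ on an Alexandrov space, and $q=2$ if $\PP$ has an atom in $\cP_M$. The last case gives the parametric rate $k^{-1/2}$.
\end{corollary}

\begin{proof}
We use the replace-one argument of learning theory \cite{BE}. In each case Proposition~\ref{prop:general} gives $W_1^q\le C\cD$ for $\PP$. By Hoeffding's inequality it gives the same for $\PP_k$, outside an event of probability $e^{-ck}$.

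Obtain $\PP_k'$ by replacing the first sample $\mu_1$ with an independent copy, and write $\nu=\nu_{\PP_k}$, $\nu'=\nu_{\PP_k'}$. The difference $\cF_{\PP_k}-\cF_{\PP_k'}$ is $\frac2k$-Lipschitz for $W_1$, and $\nu'$ minimizes $\cF_{\PP_k'}$. Outside the exceptional event,
\[
 W_1^q(\nu,\nu')\le C\big(\cF_{\PP_k}(\nu')-\cF_{\PP_k}(\nu)\big)\le\frac{2C}kW_1(\nu,\nu').
\]
Thus $\E\,W_1(\nu,\nu')\le Ck^{-1/(q-1)}$. By exchangeability,
\[
 \E\,\cF_\PP(\nu)-\E\,\cF_{\PP_k}(\nu)=\tfrac12\E\big[W_2^2(\nu',\mu_1)-W_2^2(\nu,\mu_1)\big]\le\E\,W_1(\nu,\nu').
\]
Since $\E\,\cF_{\PP_k}(\nu)\le\E\,\cF_{\PP_k}(\nu_\PP)=\min\cF_\PP$, the inequality for $\PP$ finishes the proof.
\end{proof}

\subsection{Singular sources}

For $0<\theta\le1$ and $M\ge1$, consider sources with
\begin{equation}\label{eq:growth}
 \rho(B_s(x))\le Ms^{\theta-1}\mm(B_s(x)),\qquad x\in X,\quad 0<s\le1 .
\end{equation}
On a convex body in $\R^n$ this is, up to the constant, the growth condition of Ford \cite{Ford}. His sharp Euclidean exponent persists for the barycenter map.

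\begin{proposition}
Under \eqref{eq:growth}, the map $B$ is defined $\rho$-a.e.\ and $B_\#\rho$ is the unique barycenter. Every plan $\Gamma$ with first marginal $\rho$ satisfies
\[
 \|d(y,B(x_1))\|_{L^2(\Gamma)}\le C(\kappa,n,\lambda_1,M,\theta)\Big(\int R\dd\Gamma\Big)^{\frac\theta{2(1+\theta)}} .
\]
\end{proposition}

\begin{proof}
Let $\Sigma(\epsilon,r)$ be the set of $x$ for which $\{y:R_1(x,y)\le\epsilon\}$ has diameter at least $r$. Proposition~\ref{prop:tie} and \eqref{eq:diam} give $\mm(\Sigma(\epsilon,r))\le C\epsilon r^{-2}$. For $\epsilon\le1$, take a maximal $\epsilon$-separated subset of $\Sigma(\epsilon,r)$. The balls of radius $\epsilon/2$ around its points are disjoint. They lie in $\Sigma(2\epsilon,r)$, because $R_1$ is $2$-Lipschitz in $x$. By \eqref{eq:growth} and doubling,
\[
 \rho(\Sigma(\epsilon,r))\le C\epsilon^{\theta-1}\mm(\Sigma(2\epsilon,r))\le C\epsilon^\theta r^{-2}.
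\]
The final bound is trivial for $\epsilon>1$. Letting $\epsilon\downarrow0$ proves the first two assertions. Arguing as in \eqref{eq:tail}, with $\cD=\int R\dd\Gamma$ and $\epsilon=(\cD r^2)^{1/(1+\theta)}$, we get
\[
 \Gamma\{d(y,B(x_1))\ge r\}\le C\cD^{\theta/(1+\theta)}r^{-2/(1+\theta)} .
\]
The right side is integrable against $2r\dd r$ on $(0,1]$.
\end{proof}

\appendix
\section{A Grushin-type construction}\label{app}

The spaces below are truncations of the Grushin cylinders that arise as Ricci limits in the work of Pan and Wei \cite{PW} and of Dai, Honda, Pan and Wei \cite{DHPW}. Two radial geodesics that are $\sigma^{1+\beta}$ apart at the source end about $\sigma$ apart at the inner boundary. A perturbation of size $\sigma^{2+2\beta}$ then suffices to exchange their endpoints.

\begin{lemma}\label{lem:grushin}
For $n\ge5$ there are constants $K,D,M$ and $c>0$ with the following property. For arbitrarily small $\eta>0$ there are a compact $\RCD(K,n)$ space of diameter at most $D$, a source $\rho\le M\mm$, and targets $\mu_\pm$ with $W_1(\mu_+,\mu_-)\le\eta$, whose optimal maps satisfy
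\[
 \rho\big\{d(T_+,T_-)\ge c\,\eta^{1/(1+\sqrt{n-1})}\big\}\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the space.} Let $\beta:=\frac12(\sqrt{n-1}-1)\ge\frac12$, so that $n-2=4\beta(\beta+1)$. Fix a smooth positive function $\chi$ on $(0,3]$ that equals $s^{-\beta}$ on $(0,2]$ and is constant near $3$. For small $\sigma>0$, equip $X=[\sigma,3]\times\R/\mathbb Z$ with the metric $\mathrm ds^2+\chi(s)^2\mathrm dv^2$, and let $\mm$ be proportional to $s^{(n-2)/2}\,\mathrm{vol}$.

The Bakry--\'Emery tensor is $\mathrm{Ric}_n=\mathrm{Ric}-(n-2)s^{-1/2}\nabla^2s^{1/2}$. For $s\le2$ its radial and tangential eigenvalues are
\[
 \frac{-\beta(\beta+1)+\frac{n-2}4}{s^2}=0,\qquad
 \frac{-\beta(\beta+1)+\frac{(n-2)\beta}2}{s^2}=\frac{\beta(\beta+1)(2\beta-1)}{s^2}\ge0 .
\]
Hence $\mathrm{Ric}_n\ge K$ with $K$ independent of $\sigma$. The boundary is convex because $\chi'(\sigma)<0=\chi'(3)$, so $X$ is $\RCD(K,n)$ \cite{Han}. Its diameter and its unnormalized mass are bounded uniformly in $\sigma$. The source $\rho:=\mathrm ds\,\mathrm dv$ on $[1,2]\times\R/\mathbb Z$ therefore satisfies $\rho\le M\mm$ with $M$ fixed.

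\textbf{Step 2: the targets.} For a large integer $k$ put
\[
 \ell:=\frac1{2k},\qquad\sigma:=\ell^{1/(1+\beta)},\qquad\eta:=A\ell^2,
\]
where the constant $A$ is chosen below. For large $k$ we have $\eta\le\sigma\le\frac12$. Let $\mu_+$ be uniform on the points $z_j=(s_j,j\ell)$, $0\le j<2k$, where $s_j=\sigma+\eta$ for even $j$ and $s_j=\sigma$ for odd $j$. Define $\mu_-$ with the parities exchanged. Then $W_1(\mu_+,\mu_-)\le\eta$. For $x=(s,v)$ in the support of $\rho$,
\begin{equation}\label{eq:dist}
 (s-s_j)^2\le d^2(x,z_j)\le(s-s_j)^2+C_2|v-j\ell|^2,
\end{equation}
where $C_2$ depends only on $\beta$ and $|\cdot|$ is the distance on the circle. For the upper bound, compute the energy of a path on $[0,1]$ from $x$ to $z_j$ on which $s$ is affine and $v$ changes at constant speed during $[0,\frac12]$ only. On that interval $s\ge\frac12$.

\textbf{Step 3: the optimal maps.} Let $T$ send $(s,v)$ to the even atom of $\mu_+$ nearest in $v$ if $s>\frac32$, and to the nearest odd one otherwise. Then $T_\#\rho=\mu_+$. Let $W$ be the set where $T_+$ and $T$ choose atoms of different parity. Optimality of $T_+$ and \eqref{eq:dist} give
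\begin{align*}
 C_2\ell^2&\ge\int\big[(s-s\circ T_+)^2-(s-s\circ T)^2\big]\dd\rho\\
 &=2\int\big(s-\tfrac32\big)(s\circ T-s\circ T_+)\dd\rho
 =2\eta\int_W\big|s-\tfrac32\big|\dd\rho\ge\frac\eta2\rho(W)^2 .
\end{align*}
The first equality holds because $s\circ T$ and $s\circ T_+$ have the same law. With $A=32C_2$ we obtain $\rho(W)\le\frac14$. The same argument applies to $T_-$, with the parities exchanged. So on a set of mass at least $\frac12$, the $v$-coordinates of $T_+$ and $T_-$ differ by at least $\ell$.

A path joining two such atoms either leaves $\{s\le3\sigma\}$ and has length at least $\sigma$, or stays there and has length at least $(3\sigma)^{-\beta}\ell=3^{-\beta}\sigma$. Since $\sigma=(\eta/A)^{1/(2+2\beta)}$ and $2+2\beta=1+\sqrt{n-1}$, the lemma follows.
\end{proof}

\end{document}
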